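\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{cor}{Corollary}
\newtheorem{obs}{Observation}
\newtheorem{defn}{Definition}

\newcommand{\eps}{\epsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Hh}{\widehat{H}}
\newcommand{\Oh}{\widehat{O}}

\title{Stable Matching: Short Lists Suffice\\ Whenever Preferences Are Independent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Participants in real matching markets submit short preference lists. The known explanations of why this does little harm each rely on a particular model of preferences. Two questions remain:
\begin{itemize}
\item Is any assumption needed beyond independence across agents?
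\item If lists are limited to a constant length $k$, how should they be chosen?
\end{itemize}
We show that independence is enough. Take any one-to-one market with $N$ agents whose preferences are drawn independently from arbitrary known distributions. We construct reservation utilities such that, after one round of signals and one of replies, each agent lists at most $k$ partners, and Deferred Acceptance returns a matching that is exactly stable for the full preferences once an expected $O(N/\sqrt k)$ unmatched agents are set aside. Each agent handles $O(\sqrt{kN})$ signals in expectation. The rate $1/\sqrt k$ is optimal for reservation utilities. For constant $k$, the communication is optimal among all protocols, up to a logarithmic factor.

In large random utility markets the rate improves to $O(\ln k/k)$, and almost no agent on either side can profit from strategic lists or signals. In Lee's model this yields an $O(\ln k/k)$-Bayes-Nash equilibrium, as conjectured by Agarwal and Cole. The main tool is a new inequality on the probabilities with which agents remain unmatched.
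\end{abstract}

\section{Introduction}

Suppose an applicant in a large job market may rank only ten positions. If she aims too high she may get nothing, and if she aims too low she may miss an employer who would have been glad to hire her. Is there any advice which, if followed by everyone, makes the outcome nearly stable? And would anyone want to follow it? We consider these questions for the deferred acceptance (DA) algorithm~\cite{GS}.

In the worst case, finding a stable matching requires communication per agent that is linear in the size of the market~\cite{Segal,GNOR}. Positive results have therefore been obtained one model at a time. Agarwal and Cole~\cite{AC} studied Lee's model~\cite{Lee}, in which a utility combines a one-dimensional public rating with a private score. For utility functions with bounded derivatives, they showed that all but the lowest rated agents can restrict themselves to the $O(\ln N)$ partners who give both parties nearly their benchmark utilities. They identified shorter lists as the main open problem. They conjectured that with lists of length $k$, a simple protocol gives an $\eps$-Bayes-Nash equilibrium with $\eps$ decreasing in $k$, even if communication is strategic.

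Their benchmarks come from aligning the two sides by rating. Most markets offer no such alignment. Quality has several dimensions, location matters, and different agents have different kinds of tastes. We show that suitable benchmarks exist nonetheless. We assume only that different agents' preferences are independent, given the public information. Each agent has its own distribution, which can be any distribution over preference lists. Our results are as follows.

\begin{enumerate}
\item In every such market and for every $k$, there are reservation utilities for which lists of length at most $k$ leave an expected $O(N/\sqrt k)$ agents \emph{stranded}, meaning unmatched after having left out some partners. Among the other agents the matching is exactly stable for the true, complete preferences. The bound holds for every $N$, and the constant is absolute (Theorem~\ref{thm:main}).

\item Alternatively, \emph{every} agent can be guaranteed a probability at most $\eps$ of being stranded, with lists of average length $O(1/\eps^2)$ (Theorem~\ref{thm:each}).

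\item The lists are found in two rounds, with $O(\sqrt{kN})$ signals per agent. The reservation utilities come from a simple monotone process, which runs in polynomial time when private scores are independent.

\item These bounds are tight. No reservation utilities beat the rate $1/\sqrt k$, and no protocol at all achieves a small constant error with $o(\sqrt N)$ bits per agent (Theorem~\ref{thm:lower}).

\item In large random utility markets, with any compact space of public characteristics, all but an $e^{-\Omega(k)}$ fraction of the agents have probability $O(\ln k/k)$ of being stranded or of having any profitable deviation. This covers both sides and deviations in the signaling rounds (Theorem~\ref{thm:eq}). It proves the conjecture of~\cite{AC} in the one-to-one setting, with no bounds on derivatives (Corollary~\ref{cor:lee}).
\end{enumerate}

The reservation utilities are chosen so that everyone runs a small but definite risk of remaining unmatched. Our key lemma shows that this is possible only if few pairs of agents meet each other's reservation utilities.

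\paragraph*{Other related work}
The closest result on communication is by Ashlagi, Braverman, Kanoria and Shi~\cite{ABKS}. When one side has additively separable utilities satisfying further conditions, they find an exactly stable matching with high probability using $\widetilde O(\sqrt N)$ bits per agent, and they prove a nearly matching lower bound. We borrow their idea of signaling only unlikely interest, which is also behind the $\sqrt N$ protocol for set disjointness under product distributions~\cite{BFS}. Our theorem needs no structure on either side and gives lists of constant length. In exchange, it sets a few agents aside and needs priors for both sides.

The closest result on incentives is by Cole and Jangir~\cite{CJ}. For Lee's linear model with capacities and interview values, and without signals, they give strategies using $k$ applications that form an approximate equilibrium for all but the lowest rated applicants. The other side is taken to be non-strategic. Their error is $O(\ln k/k)$ for school choice and $O(\sqrt{\ln k/k})$ for residencies.

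Stability after the removal of a small fraction of the agents is the standard used by Allman et al.~\cite{AASY}, who study interviews in tiered markets. It does not imply closeness to a stable matching of the whole market, which is the notion in~\cite{GNOR}. Lists whose length is imposed from outside have been analyzed in the popularity model~\cite{IM,KP} and in the uniform model~\cite{Arnosti,KMQ,PS,AH}. Stochastic matching sparsifiers~\cite{Blum,Beh} also extract a bounded-degree graph from a prior, but they preserve the size of a matching rather than stability. Our process for setting reservation utilities is in the spirit of the fixed point and cutoff descriptions of stable matchings~\cite{Adachi,AL}.

\paragraph*{Roadmap}
Section~\ref{sec:prelim} defines the model and the protocol, and Section~\ref{sec:results} states the results. Section~\ref{sec:proof} proves the bounds on stability and communication, and Section~\ref{sec:dev} analyzes deviations. Section~\ref{sec:disc} lists open problems. The appendices contain the remaining proofs.

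\section{Preliminaries}\label{sec:prelim}

\subsection{Stable Matching and the Deferred Acceptance Algorithm}

There are $N$ agents in all, divided into men and women. The two sides need not have equal sizes. A \emph{list} is a strict ranking of some of the agents on the other side. A man and a woman \emph{block} a matching if they list each other and each is unmatched or prefers the other to their partner. A matching is \emph{stable} if partners list each other and no pair blocks it. In woman-proposing DA, unmatched women propose down their lists, and each man holds the best listed woman who has proposed to him. We use the following classical facts.

\begin{obs}\label{obs:DA}
\leavevmode
\begin{enumerate}
\item Whatever the order of proposals, woman-proposing DA returns the stable matching that is optimal for all the women~\cite{GS,MW}.
\item All stable matchings leave the same agents unmatched~\cite{MW,GSo}.
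\item In woman-proposing DA, no woman obtains a better partner by misreporting~\cite{DF,Roth}.
\end{enumerate}
\end{obs}

Thus the lists determine each agent's \emph{status}, matched or unmatched. The \emph{option set} $O_v$ of agent $v$ consists of the agents $x$ who list $v$ and prefer $v$ to their partner, if any, in the market without $v$, where we use the stable matching that is optimal for $x$'s side. This set does not depend on $v$'s list. The next lemma is standard (see~\cite{GSo,GHT}); we prove it in Appendix~\ref{app:missing}.

\begin{lemma}\label{lem:basic}
\leavevmode
\begin{enumerate}
\item Deleting an agent changes the status of at most one other agent. Hence replacing an agent's list changes the status of at most two other agents.
\item If an agent extends its list at the bottom, then matched agents on the opposite side stay matched, and other unmatched agents on its own side stay unmatched.
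\item Agent $v$ is matched if and only if it lists a member of $O_v$. Every stable partner of $v$ lies in $O_v$.
\end{enumerate}
\end{lemma}

\subsection{Useful notation and definitions}

Agent $v$ has a utility $u_v(x)$ for each agent $x$ on the other side, and utility $0$ for being unmatched. Its \emph{true list} ranks all agents of positive utility.

\begin{defn}[Independent market]
Each agent $v$ draws a private \emph{type} $\theta_v$ from a finite set. Given $\theta_v$, the utilities $u_v(x)$ are independent and have atomless distributions, which may depend arbitrarily on $v$, $x$ and $\theta_v$. The draws of different agents are independent, and all the distributions are public.
\end{defn}

Every market in which the agents' lists are independent can be put in this form. Let the type be the list itself, let the $j$th entry have utility uniform on $(\frac1{j+1},\frac1j)$, and let unlisted agents have utility uniform on $(-1,0)$. At the other extreme, each agent may have a single type. This covers Lee's model once we condition on the public ratings.

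\begin{defn}[Acceptable edges]
Fix a \emph{reservation utility} $t_v(\theta)\in[0,\infty]$ for each agent and type. Agent $v$ \emph{approves} the set $A_v=\{x: u_v(x)\ge t_v(\theta_v)\}$. A pair is an \emph{acceptable edge} if its members approve each other. $H$ denotes the graph of acceptable edges, and \emph{neighbors} are neighbors in $H$ unless stated otherwise.
\end{defn}

Write $a_{vx}=\Pr[x\in A_v]$. The \emph{protocol with limit $k$} has three steps.
\begin{enumerate}
\item \emph{Signal.} In each pair, the agent with the smaller prior probability of approving the other is the designated sender, with ties broken in a fixed way. It sends a signal if it does approve the other.
\item \emph{Reply.} An agent replies to each such signal that comes from someone it approves. Now everyone knows their neighbors.
\item \emph{List.} Each agent lists its $k$ favorite neighbors, or all of them if there are fewer, in true order. Woman-proposing DA is run on these lists.
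\end{enumerate}
Let $\Hh$ be the graph of edges listed by both endpoints. We identify a graph with the market in which agents rank their adjacent agents by utility. If $k=\infty$, then $\Hh=H$.

\begin{defn}[Stranded agents and defect]
An agent is \emph{stranded} if it ends up unmatched and either has a positive reservation utility or has more than $k$ neighbors. The \emph{defect} of a matching is the least size of a set $R$ such that the matched pairs avoiding $R$ form a stable matching, for the true lists, of the agents outside $R$.
\end{defn}

\begin{obs}\label{obs:block}
Every pair that blocks the outcome under the true lists contains a stranded agent. So the defect is at most the number of stranded agents.
\end{obs}
\begin{proof}
Suppose $v$ is not stranded and prefers $x$ to its outcome. Whether or not $v$ is matched, it approves $x$, and it lists $x$ if $x$ is a neighbor. So a blocking pair with no stranded member is an edge of $\Hh$, contradicting stability in $\Hh$. Stranded agents are unmatched, so removing them breaks no pair.
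\end{proof}

Finally, given a realization of all the utilities, we say that $v$ \emph{can gain} if, when the others follow the protocol, some other behavior in the three steps gives $v$ a strictly better outcome. If utilities are at most $1$, the probability of this event bounds the expected benefit of every deviation, even one made with full knowledge of the market.

\section{Results}\label{sec:results}

\begin{theorem}\label{thm:main}
For every independent market and every integer $k\ge1$, there are reservation utilities such that, in the protocol with limit $k$:
\begin{enumerate}
\item the expected number of stranded agents, and hence the expected defect, is at most $17N/\sqrt k$;
\item each agent sends and receives at most $\sqrt{kN}$ signals in expectation;
\item the expected number of women who can gain is at most $17N/\sqrt k$.
\end{enumerate}
\end{theorem}

In words, the list length needed for a given accuracy depends neither on the size of the market nor on the distributions. If we constrain only the average length, the guarantee extends to every individual.

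\begin{theorem}\label{thm:each}
For every independent market and every $\eps\in(0,\frac12]$, there are reservation utilities with $\E|H|\le 4N/\eps^2$ such that, in the protocol with no limit, every agent of every type is stranded with probability at most $2\eps$, and every woman of every type can gain with probability at most $2\eps$.
\end{theorem}

Men can manipulate DA even in very small markets~\cite{Roth}, so a guarantee for both sides requires the market to be large.

\begin{defn}[Random utility market]
Fix a compact metric space $\mathcal Z$ and continuous functions $F_M,F_W:\mathcal Z^2\times[0,1]\to[0,1]$. Each agent $v$ has an arbitrary public characteristic $z_v\in\mathcal Z$ and a single type. Utilities are independent, atomless and at most $1$, with $\Pr[u_m(w)\ge t]=F_M(z_m,z_w,t)$ and $\Pr[u_w(m)\ge t]=F_W(z_w,z_m,t)$ for each man $m$ and woman $w$.
\end{defn}

\begin{theorem}\label{thm:eq}
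There is an absolute constant $k_0$ such that the following holds for all $k\ge k_0$ and $N\ge N_0(k,\mathcal Z,F_M,F_W)$. Every random utility market has reservation utilities such that, in the protocol with limit $k$, each agent other than at most $e^{-k/7}N$ exceptions has probability at most $9\ln k/k$ of being stranded or being able to gain. Part 2 of Theorem~\ref{thm:main} also holds.
\end{theorem}

In Lee's model there are $N/2$ agents on each side, and $u_m(w)=U(r_w,s_m(w))$ and $u_w(m)=V(r_m,s_w(m))$. The public ratings $r$ and private scores $s$ are independent and uniform on $[0,1]$, and $U,V:[0,1]^2\to[0,1]$ are continuous and strictly increasing.

\begin{cor}\label{cor:lee}
In Lee's model, for $k\ge k_0$ and large enough $N$, following the protocol with limit $k$ is an ex ante $O(\ln k/k)$-Bayes-Nash equilibrium of the three-step game, for all agents on both sides. The expected defect is $O(N\ln k/k)$.
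\end{cor}

\begin{theorem}\label{thm:lower}
There is a constant $c>0$ such that:
\begin{enumerate}
\item For every $k$ there are arbitrarily large independent markets in which, whatever the reservation utilities, any matching chosen from $\Hh$ has expected defect at least $cN/\sqrt k$.
\item For every large even $N$ there is an independent market in which any randomized interactive protocol with expected defect at most $N/40$ communicates at least $cN^{3/2}$ bits in expectation.
\end{enumerate}
\end{theorem}

A signal takes $O(\ln N)$ bits. So for small constant accuracy, the communication needed in the hardest independent markets is $\widetilde\Theta(\sqrt N)$ bits per agent.

\section{Proof of the Upper Bounds}\label{sec:proof}

We first explain the idea. The endpoints of an acceptable edge are never both unmatched. So if each agent were unmatched with probability $\eps$, independently of the others, $H$ could not have many edges. These events are far from independent, and a change to one list can change everybody's partner. However, it changes the status of at most three agents. This weak form of independence turns out to be enough.

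Let $p_v(\theta)$ be the probability that $v$ is unmatched in $H$, given $\theta_v=\theta$. Let $d_v(\theta)$ be its expected number of neighbors, given $\theta_v=\theta$. Define
\[
\pi_{vx}=\E\big[p_v(\theta_v)\,\mathbf 1\{x\in A_v\}\big].
\]

\begin{lemma}[Key lemma]\label{lem:key}
For any independent market and any reservation utilities,
\[
\sum_{m,w}\pi_{mw}\,\pi_{wm}\le 4N .
\]
\end{lemma}

The second ingredient makes the probabilities $p_v$ small, but not too small.

\begin{lemma}\label{lem:calib}
Let $0<\eps\le\frac12$ and $1\le\kappa\le\infty$. There are reservation utilities such that, for every $v$ and $\theta$:
\begin{enumerate}
\item[(a)] $p_v(\theta)\ge\eps$ and $d_v(\theta)\le\kappa$;
\item[(b)] $t_v(\theta)=0$, or $p_v(\theta)\le2\eps$, or $d_v(\theta)\ge\kappa/2$.
\end{enumerate}
Given access to the distribution and quantile functions, they can be computed with high probability in time polynomial in $N$, $1/\eps$ and the number of types.
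\end{lemma}

We deduce the theorems first and then prove the two lemmas. The statements about gains are proved in Section~\ref{sec:dev}.

\begin{proof}(Of Theorem~\ref{thm:each}, apart from gains.)
Apply Lemma~\ref{lem:calib} with $\kappa=\infty$. By (b), each agent of each type is stranded with probability at most $2\eps$. By (a), $\pi_{vx}\ge\eps a_{vx}$. So Lemma~\ref{lem:key} gives $\eps^2\,\E|H|=\eps^2\sum_{m,w}a_{mw}a_{wm}\le4N$.
\end{proof}

\begin{proof}(Of Theorem~\ref{thm:main}, parts 1 and 2.)
For $k\le289$, infinite reservation utilities satisfy all three parts. Otherwise apply Lemma~\ref{lem:calib} with $\kappa=k/2$ and $\eps=4/\sqrt k$. Since $a_{xv}\le\pi_{xv}/\eps$, the key lemma gives
\[
\sum_v\E\big[p_v(\theta_v)d_v(\theta_v)\big]=\sum_v\sum_x\pi_{vx}a_{xv}\le\frac{8N}{\eps}.
\]
By (b), if $t_v(\theta)>0$ then $p_v(\theta)\le2\eps+\frac2\kappa\, p_v(\theta)d_v(\theta)$. So with no limit on the lists, the expected number of stranded agents would be at most
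\[
2\eps N+\frac{16N}{\kappa\eps}=\frac{16N}{\sqrt k}.
\]

Now impose the limit. Let $B$ be the set of agents with more than $k$ neighbors. Given $\theta_v$, the edges at $v$ are present independently, and their expected number is at most $k/2$. By a Chernoff bound,
\begin{equation}\label{eq:chernoff}
\Pr[v\text{ has at least $k$ neighbors}\mid\theta_v]\le e^{-k/6}.
\end{equation}
The limit changes only the lists of agents in $B$. By Lemma~\ref{lem:basic}(1), at most $3|B|$ agents lie in $B$ or change status. So the expected number of stranded agents is at most
\begin{equation}\label{eq:stranded}
\big(16/\sqrt k+3e^{-k/6}\big)N\le17N/\sqrt k .
\end{equation}

Finally, the expected number of signals sent or received by $v$ is
\[
\sum_x\min\{a_{vx},a_{xv}\}\le\sum_x\sqrt{a_{vx}a_{xv}}\le\Big(N\sum_xa_{vx}a_{xv}\Big)^{1/2}\le\sqrt{\kappa N}.\qedhere
\]
\end{proof}

\begin{proof}(Of Lemma~\ref{lem:key}.)
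Let $L_v$ be the list that ranks $A_v$ by utility. These lists are independent, and they have the same stable matchings as $H$. Define
\[
\xi_{vx}=\Pr[v\text{ is unmatched and }x\in A_v],\qquad \gamma_{vx}=\Pr\big[A_v\cap O_v=\{x\}\big].
\]
We use two claims.

\begin{claim}\label{clm:cov}
$\sum_{m,w}\xi_{mw}\xi_{wm}\le3N$.
\end{claim}

\begin{claim}\label{clm:pivot}
$\pi_{vx}\le\xi_{vx}+\gamma_{vx}$.
\end{claim}

All these quantities lie in $[0,1]$. So Claim~\ref{clm:pivot} gives $\pi_{mw}\pi_{wm}\le\xi_{mw}\xi_{wm}+\gamma_{mw}+\gamma_{wm}$. Also, $\sum_x\gamma_{vx}\le1$ for each $v$, as the events are disjoint. Summing over all pairs and applying Claim~\ref{clm:cov} yields the bound $3N+N$.
\end{proof}

\begin{proof}(Of Claim~\ref{clm:cov}.)
For a profile of lists $\omega=(L_1,\dots,L_N)$, define two matrices, with rows indexed by men and columns by women:
\[
X(\omega)_{mw}=\mathbf 1\{m\text{ is unmatched and lists }w\},\qquad
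Y(\omega)_{mw}=\mathbf 1\{w\text{ is unmatched and lists }m\}.
\]
Write $\langle X,Y\rangle=\sum_{m,w}X_{mw}Y_{mw}$. By stability, $\langle X(\omega),Y(\omega)\rangle=0$ for every $\omega$. If $\omega'$ is an independent copy of $\omega$, the sum we wish to bound is $\E\langle X(\omega),Y(\omega')\rangle$.

We interpolate between $\omega$ and $\omega'$, as in the covariance identity of Chatterjee~\cite{Chatterjee}. Let $\omega^{[i]}$ take its first $i$ lists from $\omega'$ and the rest from $\omega$. Let $\omega^{(i)}$ take only its $i$th list from $\omega'$. Put $\Delta_i=Y(\omega^{[i]})-Y(\omega^{[i-1]})$. Then
\[
\E\langle X(\omega),Y(\omega')\rangle=\sum_{i=1}^N\E\langle X(\omega),\Delta_i\rangle
=\frac12\sum_{i=1}^N\E\big\langle X(\omega)-X(\omega^{(i)}),\,\Delta_i\big\rangle .
\]
The second equality holds because exchanging $L_i$ and $L_i'$ preserves the joint distribution, negates $\Delta_i$, and turns $\omega$ into $\omega^{(i)}$.

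Suppose agent $i$ is a man. By Lemma~\ref{lem:basic}(1), $X(\omega)-X(\omega^{(i)})$ is zero outside three rows: his own, and those of at most two men whose status changes. Likewise $\Delta_i$ is zero outside two columns, since no woman's list changes. These rows and columns meet in at most six entries, and all entries lie in $\{-1,0,1\}$. So the inner product is at most $6$. The case of a woman is symmetric, and the claim follows.
\end{proof}

\begin{proof}(Of Claim~\ref{clm:pivot}.)
Let $\mathcal F$ be the event that $A_v\setminus\{x\}$ is disjoint from $O_v$. By Lemma~\ref{lem:basic}(3), $\mathcal F$ occurs whenever $v$ is unmatched, so $p_v(\theta)\le\Pr[\mathcal F\mid\theta_v=\theta]$. Given $\theta_v$, the event $\mathcal F$ is independent of $u_v(x)$. Hence $\pi_{vx}\le\Pr[\mathcal F\text{ and }x\in A_v]$. On this last event, either $x\notin O_v$ and $v$ is unmatched, or $A_v\cap O_v=\{x\}$.
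\end{proof}

\begin{proof}(Of Lemma~\ref{lem:calib}.)
For each pair $(v,\theta)$, choose a grid $0=\tau_0<\dots<\tau_r=\infty$ with $r\le2N/\eps+1$ such that, given $\theta_v=\theta$, the expected number of agents $x$ with $u_v(x)\in[\tau_j,\tau_{j+1})$ is at most $\eps/2$ for each $j$. This is possible because the distributions are atomless. Moving $t_v(\theta)$ by one grid step changes each of $p_v(\theta)$ and $d_v(\theta)$ by at most $\eps/2$.

Start with all the men's reservation utilities at $0$ and all the women's at $\infty$. Make the following moves, one at a time, for as long as one applies.
\begin{itemize}
\item If a man's type has $p<\frac32\eps$ or $d>\kappa$, raise its reservation utility by one step.
\item If a woman's type has $t>0$, $p>\frac32\eps$ and $d<\kappa/2$, lower its reservation utility by one step.
\end{itemize}
A type with $t=\infty$ has $p=1$ and $d=0$, so no move leaves the grid. Each type moves in only one direction, so the process stops.

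We show that the men's types always satisfy (b) and the women's types always satisfy (a). This holds initially. A man's type that has just moved has $p\le2\eps$ or $d\ge\kappa-\eps/2\ge\kappa/2$. A woman's type that has just moved has $p\ge\eps$ and $d\le\kappa/2+\eps/2\le\kappa$. A move does not affect the other types of the same agent.

Consider the effect on other agents. By Lemma~\ref{lem:basic}(2), applied to each realization, either kind of move weakly decreases $p$ for the other men and weakly increases $p$ for the other women. It also weakly increases $d$ for the other men and weakly decreases $d$ for the other women. These changes preserve (b) for men and (a) for women.

When no move applies, the men also satisfy (a) and the women also satisfy (b).

For the algorithmic statement, compute each $d$ from the distribution functions. Estimate each $p$ to within $\eps/4$ by running DA on sampled markets; by Hoeffding's inequality, polynomially many samples make all the estimates accurate with high probability. Compare the estimates with $\frac54\eps$ for men and with $\frac74\eps$ for women. Then every move made is one of those allowed above, and (a) and (b) hold at termination. Each type moves at most $2N/\eps+1$ times.
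\end{proof}

\section{Strategic Communication}\label{sec:dev}

A deviating agent can withhold signals. It can also send false ones, and so push other agents off lists that are full. We show that this does not enlarge its options.

Let $G_v$ be the graph $\Hh$ that the protocol would produce if $v$ were absent. Let $\Oh_v$ be the set of agents $x$ who approve $v$ and prefer $v$ to their partner, if any, in the stable matching of $G_v$ that is optimal for $x$'s side. Call $v$ \emph{crowded} if $v$ or one of its neighbors has more than $k$ neighbors.

\begin{lemma}\label{lem:dev}
\leavevmode
\begin{enumerate}
\item If the others follow the protocol then, whatever $v$ does, it is unmatched or matched to a member of $\Oh_v$.
\item If $v$ is not crowded, then $\Hh$ consists of $G_v$ and all of $v$'s edges in $H$, and $v$ is matched if and only if $A_v\cap\Oh_v\ne\emptyset$.
\item If $v$ can gain but is neither crowded nor stranded, then $v$ is a man, $A_v\cap\Oh_v\neq\emptyset$, and his partner is not his favorite in this set.
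\end{enumerate}
\end{lemma}

\begin{proof}
For part 1 we use only the stability of the outcome, so we may suppose that $v$ is a man $m$. The other men submit the lists they would submit in his absence. So do the women, except that a woman who approves $m$ may insert him. In doing so she may drop her last entry, which she then ranks below $m$. Let $G'$ be the resulting market with $m$ deleted.

Suppose $m$ is matched to $w$. By Lemma~\ref{lem:basic}(3), $w$ lists $m$, and in DA on $G'$ she is rejected by every listed man whom she prefers to $m$. This part of her list is the same as when $m$ is absent. Since $G_m$ differs from $G'$ only in that some women's lists are longer, DA on $G_m$ can be run as a continuation of DA on $G'$. So she suffers the same rejections there, and $w\in\Oh_m$.

For part 2, $v$ and its neighbors list all their neighbors, and no other agent's list depends on $v$. So in $\Hh$, the members of $v$'s option set that it lists are exactly those in $A_v\cap\Oh_v$. Now apply Lemma~\ref{lem:basic}(3).

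For part 3, first suppose that $A_v\cap\Oh_v=\emptyset$. Then $v$ is unmatched but not stranded, so its reservation utility is $0$. Hence no member of $\Oh_v$ gives it positive utility, and by part 1 it cannot gain. So the set is nonempty. Its favorite member is also $v$'s favorite in all of $\Oh_v$, so an agent who obtains this partner cannot gain. A woman does obtain him, by Observation~\ref{obs:DA}(3), since listing him alone would secure him.
\end{proof}

\begin{proof}(Of the bounds on gains in Theorems~\ref{thm:main} and~\ref{thm:each}.)
By Lemma~\ref{lem:dev}, a woman who can gain is stranded or crowded. With no limit nobody is crowded, which completes the proof of Theorem~\ref{thm:each}.

Now let $\kappa=k/2$. Given $\theta_x$, the edge $vx$ is independent of the other edges at $x$. So by~\eqref{eq:chernoff},
\begin{equation}\label{eq:crowded}
\Pr[v\text{ is crowded}]\le e^{-k/6}+\sum_x\Pr[vx\in H]\,e^{-k/6}\le(1+k/2)e^{-k/6}.
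\end{equation}
Adding this to the left side of~\eqref{eq:stranded} still gives at most $17N/\sqrt k$ when $k>289$.
\end{proof}

\section{Discussion and Open Problems}\label{sec:disc}

Short lists need no special structure in the preferences. If the agents' preferences are independent and their distributions are known, it is enough that each agent accept a small, suitably calibrated risk of remaining unmatched.

We have not optimized the constants, and they are too large to justify the list lengths used in practice. The threshold $N_0$ in Theorem~\ref{thm:eq} is also very large, although Theorems~\ref{thm:main} and~\ref{thm:each} hold for every $N$. We have treated only one-to-one markets, and our algorithm is efficient only when there are polynomially many types.

The main open question concerns exact stability. Can an exactly stable matching be found with $\widetilde O(\sqrt N)$ bits per agent in every independent market, given more rounds? It would also be interesting to remove the exceptional agents from Theorem~\ref{thm:eq}, and to determine how much correlation between agents the key lemma can tolerate.

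\appendix

\section{Overview of the Appendices}

Appendix~\ref{app:missing} proves Lemma~\ref{lem:basic}. Appendix~\ref{app:lower} proves the two lower bounds. Appendix~\ref{app:eq} proves Theorem~\ref{thm:eq} and Corollary~\ref{cor:lee}.

\section{Missing Proofs}\label{app:missing}

\begin{proof}(Of Lemma~\ref{lem:basic}.)
By Observation~\ref{obs:DA}(2), we may determine statuses by letting either side propose. So it suffices to treat one side in each part.

1. Run woman-proposing DA without woman $w$, and then let her enter. From then on only one woman is proposing at any time, and each displaced woman takes over this role. The run ends when an unmatched man accepts or the current proposer exhausts her list. Apart from $w$, only this last agent can have changed status. Replacing a list amounts to a deletion followed by an insertion.

2. Suppose a woman extends her list. Run DA on the old lists and then continue. Matched men stay matched, and other women who have exhausted their lists stay unmatched.

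3. Run woman-proposing DA with man $m$ rejecting everyone. Apart from the proposals to $m$, this is a run in the market without him, and the women who propose to him are exactly those in $O_m$. If he lists none of them, this is also a valid run for his actual list, and he is unmatched. Otherwise, the actual run agrees with it until a listed woman proposes to him, and from then on he is matched. Finally, a stable matching that pairs $m$ with $w$ remains stable if he lists only $w$, so $w\in O_m$.
\end{proof}

\section{Lower Bounds}\label{app:lower}

\subsection{The Length of the Lists}

The idea is to build a market in which a small random imbalance decides which side must go to the bottom of its lists.

\begin{proof}(Of Theorem~\ref{thm:lower}, part 1.)
Let $s=\Theta(k)$ be a multiple of $4$ that exceeds both $10k$ and a large absolute constant. The market is a disjoint union of blocks, each with $s$ men and $s$ women. In a block, place the men at the integer points and the women at the half-integer points of a circle of circumference $s$. Let $\delta(m,w)$ be the clockwise distance from $m$ to $w$.

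Each agent is \emph{active} with probability $\frac12$, and otherwise has an empty true list. An active agent's true list contains everyone on the other side of its block. Men prefer smaller $\delta$ and women prefer larger $\delta$. The defect is additive over blocks, so it suffices to show that each block has expected defect $\Omega(\sqrt s)$.

Condition on the utilities each agent would have if active. This fixes the prefix of its list that it would approve, and leaves the activity coins independent. Call an agent \emph{choosy} if this prefix has fewer than $3s/4$ entries. Reflecting the circle exchanges the roles of the two sides, so we may assume that there are at least as many choosy men as choosy women.

Call a man \emph{short} if he lists no woman with $\delta>3s/4$. Choosy men are short. We claim that, with probability tending to $1$ as $s$ grows, at least $0.04s$ active men are short. If at least $0.1s$ men are choosy, this follows from a Chernoff bound. Otherwise, each man who is not choosy has at least $0.4s$ women who are not choosy at distance $\delta\in(s/4,3s/4)$. If he and such a woman are both active, they are neighbors. With probability tending to $1$, for every such man at least $0.1s\ge k$ of these women are active. Then every active man is short, and the claim follows again.

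With probability tending to $1$, in every arc of the circle, including the whole circle, the numbers of active men and active women differ by at most $0.001s$. By the central limit theorem, active men outnumber active women by at least $\sqrt s$ with probability tending to a constant greater than $0.078$. So for large $s$, all three events hold with probability at least $0.07$.

Suppose they hold, and that removing a set $R$ with $|R|<\sqrt s$ leaves a stable matching $\mu\subseteq\Hh$. Some active man $m_0\notin R$ is unmatched. So every active woman $w\notin R$ is matched and prefers $\mu(w)$ to $m_0$. Equivalently, the clockwise arc from $w$ to $\mu(w)$ avoids $m_0$. Also, at most $0.001s+|R|\le0.002s$ active men are not matched in $\mu$.

Cut the circle at $m_0$. The number of these arcs that cover a given point is the number of matched women before the point, minus the number of matched men before it. This is at most $0.001s+0.002s$, so the arcs have total length at most $0.003s^2$. But at least $0.038s$ short men are matched, and each of their arcs has length at least $s/4$. This gives total length at least $0.0095s^2$, a contradiction. Hence the defect is at least $\sqrt s$ with probability at least $0.07$.
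\end{proof}

\subsection{Communication}

The following information-theoretic argument extends the lower bound for exact stability in~\cite{ABKS} to a linear defect. Agents write bits on a common blackboard. The bits written so far and the random coins determine who writes next and, at the end, the output.

\begin{proof}(Of Theorem~\ref{thm:lower}, part 2.)
Let there be $n=N/2$ agents on each side, and put $q=n^{-1/2}$. Each agent \emph{likes} each agent on the other side, meaning that the utility is positive, independently with probability $q$. The expected number of isolated edges in the graph of mutual likes is $n(1-1/n)^{2n-2}\ge e^{-2}n$. Each such edge is in the output or meets the set of removed agents. So the output contains at least $(e^{-2}-0.05)n\ge0.08n$ mutual likes in expectation.

Fix all the coins, and let $\Pi$ be the transcript. Its entropy $\mathsf H(\Pi)$, in nats, is at most its expected length. Given any prefix of $\Pi$, the agents' preferences are still independent, and each new bit changes the posterior of only one agent.

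Fix a pair $e$. Let $X_e$ and $Y_e$ indicate its two likes, and let $\alpha_i$ and $\beta_i$ be their posterior probabilities after $i$ bits. Call $e$ \emph{noticed} if $\max\{\alpha_i,\beta_i\}\ge8q$ for some $i$. Let $\tau$ be the first such $i$, or the end of the protocol if there is none. At time $\tau$, at least one of the two posteriors is below $8q$. For $\alpha\ge8q$, the binary relative entropy satisfies $D(\alpha\|q)\ge\alpha(\ln(\alpha/q)-1)\ge\alpha$. Therefore
\begin{align*}
\Pr[e\text{ is noticed and }X_eY_e=1]&=\E\big[\alpha_\tau\beta_\tau\mathbf 1\{e\text{ is noticed}\}\big]\\
&\le8q\,\E\big[D(\alpha_\tau\|q)+D(\beta_\tau\|q)\big]\le8q\big(I(X_e;\Pi)+I(Y_e;\Pi)\big).
\end{align*}
All $2n^2$ likes are independent, so these mutual informations sum to at most $\mathsf H(\Pi)$. Given $\Pi$, a pair that is not noticed is mutual with probability at most $64q^2$, and the output has at most $n$ pairs. So the expected number of mutual likes in the output is at most $8q\,\mathsf H(\Pi)+64$. Averaging over the coins shows that the expected length is at least $(0.08n-64)/(8q)=\Omega(n^{3/2})$.
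\end{proof}

\section{$\eps$-Bayes-Nash Equilibria}\label{app:eq}

Consider a random utility market, and fix a large $k$. Apply Lemma~\ref{lem:calib} with $\kappa=k/2$ and $\eps=4\ln k/k$. Each agent has a single type, so we drop $\theta$ from the notation. The edges of $H$ are now independent. Edge $vx$ has probability $h_{vx}=a_{vx}a_{xv}$, and $d_v=\sum_xh_{vx}\le k/2$. Terms $o(N)$ refer to $N\to\infty$ and are uniform in the characteristics.

For $0<\eta\le1/k$, call $v$ \emph{heavy} if $h_{vx}>\eta$ for some $x$, and \emph{light} otherwise.

\begin{lemma}\label{lem:heavy}
The number of heavy agents is at most a constant $C(\eta)$ that does not depend on $N$ or on the characteristics.
\end{lemma}
\begin{proof}
By uniform continuity, we can partition $\mathcal Z$ into $K$ cells so that moving the second argument of $F_M$ or $F_W$ within a cell changes its value by at most $\eta/2$. Fix a cell for the men and a cell for the women. Let $M'$ and $W'$ be the sets of endpoints of the pairs between these cells that have $h_{mw}>\eta$.

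Each man in $M'$ approves some woman in the women's cell with probability more than $\eta$. So he approves each woman in that cell with probability at least $\eta/2$. The same holds with the sides exchanged, and hence $h_{mw}\ge\eta^2/4$ on all of $M'\times W'$. Expected degrees are at most $k/2$, so $|M'|,|W'|\le2k/\eta^2$. Thus we may take $C(\eta)=4kK^2/\eta^2$.
\end{proof}

Next we show that the bound on the expected degree is rarely the reason that an agent is selective.

\begin{lemma}\label{lem:slack}
All but $o(N)$ agents have $t_v=0$ or $p_v\le2\eps$.
\end{lemma}
\begin{proof}
Let $Z_x$ indicate that $x$ is unmatched in $H$, and let $Q_v=\sum_xh_{vx}Z_x$. Then $\E Q_v\ge\eps d_v$. Resampling one agent's utilities changes at most three of the $Z_x$. By the Cauchy--Schwarz inequality, the squares of the resulting changes in the $Q_v$, summed over light $v$, total at most
\[
9\max_x\sum_{v\text{ light}}h_{vx}^2\le9\eta k/2 .
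\]
The Efron--Stein inequality~\cite{Steele} bounds the variance of a function of independent variables by half the sum of its expected squared changes under resampling. So $\sum_{v\text{ light}}\Var Q_v\le3\eta kN$. Hence all but $C(\eta)+3\eta k^3N$ agents are light and have $\Var Q_v\le1/k^2$.

Let $v$ be such an agent, and let $Z'_x$ indicate that $x$ is unmatched in $H-v$. If some neighbor of $v$ has $Z'_x=1$, then $v$ is matched, by Lemma~\ref{lem:basic}(3). The edges at $v$ are independent of $H-v$, so
\[
p_v\le\E\exp\Big(-\sum_xh_{vx}Z'_x\Big).
\]
By Lemma~\ref{lem:basic}(1), this sum differs from $Q_v$ by at most $\eta$. As $e^{-y}$ is $1$-Lipschitz for $y\ge0$,
\[
p_v\le e^{-\E Q_v}+\E|Q_v-\E Q_v|+\eta\le e^{-\eps d_v}+2/k .
\]
If $d_v\ge k/4$, this gives $p_v\le3/k<\eps$, contradicting (a). So $d_v<\kappa/2$, and (b) gives the conclusion for $v$. Since $\eta$ can be arbitrarily small, the lemma follows.
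\end{proof}

It remains to bound the men's gains. Call a man $m$ \emph{shortchanged} if he is not crowded, $A_m\cap\Oh_m\ne\emptyset$, and his partner is not his favorite in this set. The next lemma is in the tradition of~\cite{IM}, and it uses the truncated runs of DA studied in~\cite{FKPS}.

\begin{lemma}\label{lem:men}
The expected number of shortchanged men is $o(N)$.
\end{lemma}
\begin{proof}
We run DA on a graph in rounds. In each round, every woman points at her favorite adjacent man who has not yet rejected her, if there is one. Every man then rejects all but his favorite among the women pointing at him. Fix an integer $T$.

Consider a light man $m$. In the run on $G_m$, let $y_w^j$ be $w$'s utility for the man at whom she points in round $j$, or $-\infty$ if there is none. Let $S^j$ be the set of neighbors $w$ of $m$ with $u_w(m)>y_w^j$. These sets increase with $j$ to $S^\infty=A_m\cap\Oh_m$. We use two claims, proved below.

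\begin{claim}\label{clm:local}
If $m$ is not crowded and lies on no cycle of $H$ of length at most $2T$, then every $w\in S^T$ points at $m$ during the run on $\Hh$.
\end{claim}

\begin{claim}\label{clm:late}
$\sum_{m\text{ light}}\Pr[m\text{ is not crowded and }S^T\ne S^\infty]\le e^kkN/T$.
\end{claim}

By Claim~\ref{clm:local}, a light man who is shortchanged either has $S^T\ne S^\infty$ or lies on a cycle of length at most $2T$. The expected number of paths with $j-1$ edges starting at $m$ is at most $k^{j-1}$. The edge that closes such a path into a cycle has probability at most $\eta$. So the expected number of shortchanged men is at most
\[
C(\eta)+\big(e^kk/T+2Tk^{2T}\eta\big)N .
\]
Choose $T$ large, then $\eta$ small, and then $N$ large.
\end{proof}

\begin{proof}(Of Claim~\ref{clm:local}.)
By Lemma~\ref{lem:dev}(2), $\Hh$ is $G_m$ with $m$'s edges added. Suppose $w\in S^T$ does not point at $m$ in the first $T$ rounds. Then these rounds are unchanged if the edge $mw$ is deleted. By induction on $j$, the man at whom a woman points in round $j$ is determined by the part of the graph within distance $2j-1$ of her. Once $mw$ is deleted, $m$ is at distance at least $2T$ from $w$. So in round $T$ she behaves as she does in $G_m$: she points at a man she likes less than $m$, or at nobody. This is impossible, as $m$ has not rejected her.
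\end{proof}

\begin{proof}(Of Claim~\ref{clm:late}.)
Condition on all the utilities for pairs not containing $m$. This fixes $H-m$ and all the values $y_w^j$, and the pairs containing $m$ remain independent. Let $W_0$ be the set of women with fewer than $k$ neighbors in $H-m$. Let $q_w$ be the conditional probability that $w\in S^\infty\setminus S^T$. If $m$ is not crowded, all his neighbors lie in $W_0$. So the event in the claim has conditional probability at most $\sum_{w\in W_0}q_w$.

Let $\mathcal E_m$ be the event that $m$ has exactly one neighbor and that she lies in $W_0\cap(S^\infty\setminus S^T)$. Since $m$ is light, its conditional probability is at least
\[
\sum_{w\in W_0}q_w\prod_{w'}(1-h_{mw'})\ge e^{-k}\sum_{w\in W_0}q_w .
\]
So it suffices to show that $\sum_m\Pr[\mathcal E_m]\le kN/T$.

On $\mathcal E_m$, man $m$ is not crowded and is eventually matched, by Lemma~\ref{lem:dev}(2). As $S^T=\emptyset$, the runs on $\Hh$ and $G_m$ agree for $T$ rounds, during which nobody points at him.

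Let $\rho_j$ be the number of rejections in round $j$ of the run on $\Hh$. It equals the number of women who point, minus the number of men pointed at. The first number never increases and the second never decreases. So at most $\rho_T$ men are first pointed at after round $T$. Also $\rho_j$ is nonincreasing and $\sum_j\rho_j\le|H|$, so $\rho_T\le|H|/T$. Finally, $\E|H|\le kN$.
\end{proof}

\begin{proof}(Of Theorem~\ref{thm:eq}.)
By Lemma~\ref{lem:dev}(3), an agent who is stranded or can gain falls under one of four cases.
\begin{enumerate}
\item It has $t_v>0$ and is unmatched in $H$. By Lemma~\ref{lem:slack}, this has probability at most $8\ln k/k$ for all but $o(N)$ agents.
\item It has more than $k$ neighbors, or its status differs between $H$ and $\Hh$. As in the proof of Theorem~\ref{thm:main}, the expected number of such agents is at most $3e^{-k/6}N$. So this has probability at most $1/k$ for all but $3ke^{-k/6}N$ agents.
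\item It is crowded. By~\eqref{eq:crowded}, this has probability at most $1/k$.
\item It is a shortchanged man. By Lemma~\ref{lem:men}, this has probability at most $1/k$ for all but $o(N)$ agents.
\end{enumerate}
For large $k$ and then large $N$, these probabilities total at most $9\ln k/k$, and there are at most $e^{-k/7}N$ exceptions. The bound on signals used only $\kappa=k/2$, so it is unchanged.
\end{proof}

\begin{proof}(Of Corollary~\ref{cor:lee}.)
Given the ratings, Lee's model is a random utility market with $\mathcal Z=[0,1]$. Indeed, $U$ is continuous and strictly increasing in $s$, so $\Pr_s[U(r,s)\ge t]$ is continuous in $(r,t)$, and likewise for $V$.

Index the agents on each side by public rank before applying Theorem~\ref{thm:eq}. Each agent is equally likely to have any rank, so it is an exception with probability at most $2e^{-k/7}$. As utilities lie in $[0,1]$, no deviation raises its expected utility by more than $9\ln k/k+2e^{-k/7}$. The bound on the defect follows from Observation~\ref{obs:block}.
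\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{Adachi} H. Adachi. On a characterization of stable matchings. \emph{Economics Letters} 68, 2000.
\bibitem{AC} I. Agarwal and R. Cole. Stable matching: Choosing which proposals to make. \emph{ICALP}, 2023. arXiv:2204.04162.
\bibitem{AH} V. H. Aguiar and D. Hong. The attention cost of stable matching. arXiv:2609.09693, 2026.
\bibitem{AASY} M. Allman, I. Ashlagi, A. Saberi and S. H. Yu. From signaling to interviews in random matching markets. arXiv:2501.14159, 2025.
\bibitem{Arnosti} N. Arnosti. Short lists in centralized clearinghouses. \emph{EC}, 2015.
\bibitem{ABKS} I. Ashlagi, M. Braverman, Y. Kanoria and P. Shi. Clearing matching markets efficiently: Informative signals and match recommendations. \emph{Management Science} 66(5), 2020.
\bibitem{AL} E. M. Azevedo and J. D. Leshno. A supply and demand framework for two-sided matching markets. \emph{Journal of Political Economy} 124, 2016.
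\bibitem{BFS} L. Babai, P. Frankl and J. Simon. Complexity classes in communication complexity theory. \emph{FOCS}, 1986.
\bibitem{Beh} S. Behnezhad. Stochastic matching with polynomial degree. arXiv:2611.03367, 2026.
\bibitem{Blum} A. Blum, J. P. Dickerson, N. Haghtalab, A. D. Procaccia, T. Sandholm and A. Sharma. Ignorance is almost bliss: Near-optimal stochastic matching with few queries. \emph{EC}, 2015.
\bibitem{Chatterjee} S. Chatterjee. A new method of normal approximation. \emph{Annals of Probability} 36, 2008.
\bibitem{CJ} R. Cole and P. Jangir. Distributed interview selection for stable matching in large random markets. arXiv:2506.19345, 2025.
\bibitem{DF} L. E. Dubins and D. A. Freedman. Machiavelli and the Gale--Shapley algorithm. \emph{American Mathematical Monthly} 88, 1981.
\bibitem{FKPS} P. Flor\'een, P. Kaski, V. Polishchuk and J. Suomela. Almost stable matchings by truncating the Gale--Shapley algorithm. \emph{Algorithmica} 58, 2010.
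\bibitem{GS} D. Gale and L. S. Shapley. College admissions and the stability of marriage. \emph{American Mathematical Monthly} 69, 1962.
\bibitem{GSo} D. Gale and M. Sotomayor. Some remarks on the stable matching problem. \emph{Discrete Applied Mathematics} 11, 1985.
\bibitem{GHT} Y. A. Gonczarowski, O. Heffetz and C. Thomas. Strategyproofness-exposing mechanism descriptions. \emph{EC}, 2023.
\bibitem{GNOR} Y. A. Gonczarowski, N. Nisan, R. Ostrovsky and W. Rosenbaum. A stable marriage requires communication. \emph{SODA}, 2015. arXiv:1405.7709.
\bibitem{IM} N. Immorlica and M. Mahdian. Incentives in large random two-sided markets. \emph{ACM Transactions on Economics and Computation} 3(3), 2015.
\bibitem{KMQ} Y. Kanoria, S. Min and P. Qian. The competition for partners in matching markets. arXiv:2006.14653.
\bibitem{KP} F. Kojima and P. A. Pathak. Incentives and stability in large two-sided matching markets. \emph{American Economic Review} 99(3), 2009.
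\bibitem{Lee} S. Lee. Incentive compatibility of large centralized matching markets. \emph{Review of Economic Studies} 84(1), 2016.
\bibitem{MW} D. G. McVitie and L. B. Wilson. Stable marriage assignment for unequal sets. \emph{BIT} 10, 1970.
\bibitem{PS} A. Potukuchi and S. Singh. Unbalanced random matching markets with partial preferences. \emph{ICALP}, 2025.
\bibitem{Roth} A. E. Roth. The economics of matching: Stability and incentives. \emph{Mathematics of Operations Research} 7, 1982.
\bibitem{Segal} I. Segal. The communication requirements of social choice rules and supporting budget sets. \emph{Journal of Economic Theory} 136, 2007.
\bibitem{Steele} J. M. Steele. An Efron--Stein inequality for nonsymmetric statistics. \emph{Annals of Statistics} 14, 1986.
\end{thebibliography}

\end{document}
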